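# The Duflo–Serganova functor as a localization, and holonomic modules over Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, $\mathfrak q(n)$ or an exceptional Lie superalgebra, and let $X$ be its self-commuting cone. We describe the derived category of all finitely generated $\mathfrak g$-modules locally at every nonzero point $x\in X$. On an explicit affine neighborhood of $x$, the Duflo–Serganova functors assemble into a Verdier localization. Up to direct summands, its target is the category of compact dg modules over $\mathcal D(Y)\otimes U(\mathfrak g_x)$, where $Y$ is an open subset of the orbit of $x$. We then prove that the Duflo–Serganova functor preserves holonomic modules. In particular, it takes Harish-Chandra modules to modules of finite length. Combining the two results, we show that $\bigoplus_i\operatorname{Ext}^i_{\mathfrak g}(M,N)$ is finite dimensional for holonomic $M$ and $N$, although $U(\mathfrak g)$ has infinite global dimension whenever $X\ne0$.

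## 1. Introduction

Many categories of representations have been understood by turning their objects into sheaves. For reductive Lie algebras this is achieved by the theorem of Beilinson and Bernstein [BB]. A Lie superalgebra $\mathfrak g$ has a second space on which one can try to localize, the cone $X=\{x\in\mathfrak g_{\bar1}\mid[x,x]=0\}$. Duflo and Serganova [DS] attached to each $x\in X$ the functor $DS_xM=\ker_Mx/xM$, with values in modules over $\mathfrak g_x=\ker\operatorname{ad}x/[x,\mathfrak g]$. They attached to each module its associated variety $X_M=\{x\in X\mid DS_xM\neq0\}$. For finite-dimensional modules these constructions are now well understood, see [HW] and the survey [GHSS].

Less is known in infinite dimensions. Associated varieties in category $\mathcal O$ were studied in [CS]. Hoyt, Penkov and Serganova [HPS] proved that for $\mathfrak{gl}(m|n)$ the functor $DS_x$ preserves category $\mathcal O$, and that it induces homomorphisms of $\mathfrak{sl}(\infty)$-modules between reduced Grothendieck groups. They also filtered category $\mathcal O$ by the size of $X_M$, and conjectured that this filtration accounts for the socle filtration of the Grothendieck group. More recently, Schmidt [Sc] studied a variant of $DS_x$ on unitarizable highest weight modules.

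Our aim is to determine what the functors $DS_x$ retain of the category itself, with no assumption on weights. Roughly, they retain everything near $x$, provided that $x$ is allowed to move in its orbit.

In Section 3, we construct for each nonzero $x\in X$ an affine open cone $\Omega\subset\mathfrak g_{\bar1}$ containing $x$. Let $Y$ be the intersection of $\Omega$ with the orbit of $x$. The complexes $(M,y)$, $y\in Y$, form a dg module over $\mathcal D(Y)\otimes U(\mathfrak g_x)$, where $\mathcal D(Y)$ is the ring of differential operators. Our main result, Theorem 8, is that this construction gives an equivalence up to direct summands
$$D^b(\mathfrak g)\big/\{M\mid X_M\cap\Omega=\emptyset\}\ \longrightarrow\ \mathbf D^c\big(\mathcal D(Y)\otimes U(\mathfrak g_x)\big).$$
Here $D^b(\mathfrak g)$ is the bounded derived category of finitely generated modules, and $\mathbf D^c$ denotes compact objects in the coderived category. The layers of the filtration by associated varieties correspond locally to perfect dg modules (Corollary 9). For example, the perfect derived category of the graded ring $\mathcal D(GL(n))$ is a localization of $D^b(\mathfrak{gl}(n|n))$.

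In Section 4, we turn to holonomic modules. This class contains category $\mathcal O$ and the Harish-Chandra modules of all real forms. We prove that $DS_x$ preserves it and that $X_M$ is constructible (Theorem 13). This extends the finiteness result of [HPS] to a much larger class of modules and of superalgebras. We then use the localization theorem to prove that the total Ext between two holonomic modules is finite dimensional (Theorem 15). The closest earlier statement known to us is due to Gruson [Gr], who used the geometry of $X$ to obtain finiteness of total homology with finite-dimensional coefficients.

The periplectic superalgebras are not treated here. We also do not address the conjectures of [HPS] on Grothendieck groups.

## 2. Acknowledgements

Several ideas below are borrowed.

- The complex $\mathbb C[X]\otimes M$ appears in [Gr, DS].
- Proposition 3 is a form of the Koszul duality of [BGG, Po]. A version for supertranslation algebras is in [EHS]. The relation between twisting by $x$ and restricting to a neighborhood of $x$ is studied in that setting in [SW].
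- Our slices follow [BLV, GG].
- Proposition 7 is a noncommutative form of Knörrer periodicity [Kn, Hi].
- The use of isotropic varieties and spherical subgroups in Section 4 follows [Lo, AGM, Li].

## 3. The Duflo–Serganova functor as a localization

### 3.1. Preliminaries

We work over $\mathbb C$. Throughout, $\mathfrak g$ is $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, $\mathfrak q(n)$, $D(2,1;a)$, $G(3)$, $F(4)$, or a reductive Lie algebra. We fix a connected reductive group $G$ with Lie algebra $\mathfrak g_{\bar0}$. In the first three cases it is $GL(m)\times GL(n)$, $SO(m)\times Sp(2n)$ and $GL(n)$. In the exceptional cases it is simply connected.

Put $\mu(y)=\frac12[y,y]$, so that $X=\mu^{-1}(0)$. The group $G$ has finitely many orbits on $X$, and $\mathfrak g_x$ again belongs to our list [DS, GHSS]. For a complex $M$, we let $DS_yM$ be the cohomology of $(M,d_M+y)$.

All spaces are superspaces with an additional $\mathbb Z$-grading. Signs are governed by parity, and differentials are odd of degree $1$. Linear functions on $\mathfrak g_{\bar1}$ are even of degree $1$.

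Let $A$ be a noetherian graded superalgebra, and let $W\in A$ be even and central of degree $2$. A *curved module* is a graded $A$-module with an $A$-linear differential satisfying $d^2=W$. For right modules we require $d^2=-W$. The *coderived category* $\mathbf D(A,W)$ is the quotient of the homotopy category by the localizing subcategory generated by totalizations of short exact sequences. We write $\mathbf D(A)$ if $W=0$, and $\operatorname{Hom}^\bullet$ for morphisms of all degrees and parities. We use the following facts from [Po, §3].

- Finitely generated curved modules are compact and generate $\mathbf D(A,W)$. Let $\mathbf D^c(A,W)$ denote the subcategory of compact objects. If $A$ lies in degree $0$ and $W=0$, this is the bounded derived category of finitely generated modules.
- The direct sum totalization of a bounded below exact complex of curved modules is zero in $\mathbf D(A,W)$.
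- Morphisms into a curved module which is injective as a graded module are computed in the homotopy category.
- Suppose that $A$ has finite global dimension. Then every curved module has a finite resolution by curved modules which are projective as graded modules. These resolutions compute morphisms and derived tensor products. They can be chosen finitely generated if the module is.

A finitely generated projective curved module $P$ is called a *matrix factorization*. Its dual $P^\vee=\operatorname{Hom}_A(P,A)$ is a right matrix factorization, and $\operatorname{Hom}_A(P,C)=P^\vee\otimes_AC$.

### 3.2. Charts on the self-commuting cone

Fix $0\ne x\in X$. Given a cocharacter $\lambda$ of $G$, we write $\mathfrak g(i)$ for its weight spaces and put $\mathfrak m=\mathfrak g_{\bar0}(0)$, $\mathfrak u=\mathfrak g_{\bar0}(>0)$. A superscript $x$ denotes the centralizer of $x$. Put $\mathfrak n=[x,\mathfrak g_{\bar1}]$.

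**Lemma 1.** *There are cocharacters $\lambda,\tau$, a closed connected subgroup $K\subset G$, and a subalgebra of $\mathfrak g^x$ complementary to $[x,\mathfrak g]$, which we identify with $\mathfrak g_x$, with the following properties.*

1. *The element $x$ lies in the top weight space $\mathfrak g_{\bar1}(e)$ of $\mathfrak g_{\bar1}$, where $e>0$, and $\mathfrak g_{\bar0}^x=\mathfrak m^x\oplus\mathfrak u$.*
2. *We have $\mathfrak g_x\subset\mathfrak g(0)$, and $\mathfrak l:=(\mathfrak g_x)_{\bar0}$ is an ideal of $\mathfrak m$. In particular, $\mathfrak u\subset\mathfrak n$.*
3. *The group $K$ centralizes $\lambda$ and contains the image of $\tau$. The latter centralizes $\mathfrak g_x$, and $\tau(t)x=tx$. The map $k\mapsto kx$ identifies $K$ with $\{f\neq0\}\subset\mathfrak g_{\bar1}(e)$, for a homogeneous polynomial $f$ of positive degree.*
4. *For a Borel subalgebra $\mathfrak b_x\subset\mathfrak l$, the sum $\mathfrak n\oplus\mathfrak b_x$ is the Lie algebra of a closed connected subgroup $H$ having finitely many orbits on the flag variety of $G$.*

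*Proof.* Suppose first that $\mathfrak g$ is $\mathfrak{gl}$, $\mathfrak{osp}$ or $\mathfrak q$, with natural module $V$. Write $V=V(-1)\oplus V(0)\oplus V(1)$, where $x$ maps $V(-1)$ isomorphically onto $V(1)$ and kills the other summands. For $\mathfrak{osp}$, the space $xV$ is isotropic with orthogonal $\ker x$. We may therefore take $V(-1)$ isotropic and $V(0)$ orthogonal to $V(\pm1)$. For $\mathfrak q$, take the summands stable under the odd involution.

Let $\lambda(t)$ act on $V(i)$ by $t^i$, so that $e=2$. The elements of $\mathfrak g$ which preserve $V(0)$ and kill $V(\pm1)$ represent the cohomology of $\operatorname{ad}x$. Since $[x,\mathfrak g]\subset\mathfrak g(\ge0)$ and $[x,\mathfrak u]=0$, we obtain (1) and (2).

The centralizer of $\lambda$ in $G$ has the form $K\times K\times L$, where $\operatorname{Lie}L=\mathfrak l$. Here $K$ is a product of two general linear groups for $\mathfrak{gl}$, and a single one otherwise. We can identify $\mathfrak g_{\bar1}(2)$ with the matrix algebra whose unit group is $K$, so that $x=1$ and the two copies of $K$ act from the left and from the right. Take the first copy of $K$, its scalar cocharacter $\tau$, and $f=\det$. This gives (3).

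Finally, $\mathfrak n$ is the sum of $\mathfrak u$ and the Lie algebra of the diagonal copy of $K$. Thus $H$ is generated by $\exp\mathfrak u$, the diagonal copy of $K$, and a Borel subgroup of $L$. The Bruhat decompositions of $G$, $K$ and $L$ give (4).

If $\mathfrak g$ is exceptional, then $X\setminus0$ is the orbit of a highest weight vector $x\in\mathfrak g_\alpha$ of the simple $\mathfrak g_{\bar0}$-module $\mathfrak g_{\bar1}$, and $\mathfrak g_x$ is purely even [GHSS]. Choose $\lambda$ so that $\mathfrak m\oplus\mathfrak u$ is the stabilizer of $\mathbb Cx$. There is a summand $\mathfrak{sl}(2)\subset\mathfrak g_{\bar0}$ over which $\mathfrak g_{\bar1}$ is a multiple of the standard module. Let $\tau$ be its coroot, and let $K$ be the image of $\tau$.

The space $\mathfrak n$ is the orthogonal complement of $\mathfrak g_{\bar0}^x$ for the invariant form. Hence $\mathfrak n=\mathfrak u\oplus\mathbb Ch_\alpha$, where $h_\alpha$ is dual to $\alpha$. Take for $\mathfrak l$ a complement to $\mathbb Ch_\alpha$ in $\mathfrak m^x$ containing $[\mathfrak m,\mathfrak m]$. Then $\mathfrak n\oplus\mathfrak b_x$ is the centralizer of $x$ in a Borel subalgebra, and contains the nilradical of that Borel subalgebra. All assertions follow. ∎

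Extend $f$ to $\mathfrak g_{\bar1}$ by projection to $\mathfrak g_{\bar1}(e)$, and set
$$\Omega=\{f\neq0\},\qquad Q=K\ltimes\exp\mathfrak g_{\bar0}(<0),\qquad Y=Qx.$$
With $\mathfrak q_x=\operatorname{Lie}Q$ we have $\mathfrak g_{\bar0}=\mathfrak q_x\oplus\mathfrak l\oplus\mathfrak n$.

Choose a complement $\sigma\supset(\mathfrak g_x)_{\bar1}$ to $[\mathfrak g_{\bar0},x]$ in $\mathfrak g_{\bar1}$ and a projection $\pi:\sigma\to(\mathfrak g_x)_{\bar1}$, both compatible with $\lambda$ and $\tau$. For $c\in\sigma$, let $s(c)$ be the $\mathfrak n$-component of $\mu(x+c)$.

**Lemma 2.**

1. *The map $Q\times\sigma\to\Omega$, $(q,c)\mapsto q(x+c)$, is an isomorphism.*
2. *The map $(\pi,s):\sigma\to(\mathfrak g_x)_{\bar1}\oplus\mathfrak n$ is an isomorphism of varieties, and $s^{-1}(0)=(\mathfrak g_x)_{\bar1}$.*
3. *We have $Gx\cap\Omega=Y$. Every $G$-orbit in $X$ which meets $\Omega$ has $x$ in its closure.*

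*Proof.* The action $t^{-e}\lambda(t)$ fixes $x$ and has negative weights on $\mathfrak g_{\bar1}(<e)\supset\sigma$. An equivariant polynomial map between $\mathbb C^*$-modules with negative weights is an isomorphism if its differential at $0$ is. We apply this twice.

By Lemma 1(3), statement (1) reduces to the map $\mathfrak g_{\bar0}(<0)\times\sigma\to x+\mathfrak g_{\bar1}(<e)$ given by $(a,c)\mapsto\exp(a)(x+c)$. Its differential $(a,c)\mapsto[a,x]+c$ is bijective.

The map in (2) is equivariant for the action $t^{-2e}\lambda(t)$ on $\mathfrak n$. Its differential $c\mapsto(\pi c,[x,c])$ is bijective, because the kernel of $\operatorname{ad}x$ on $\sigma$ is $(\mathfrak g_x)_{\bar1}$. For $b\in(\mathfrak g_x)_{\bar1}$ we have $\mu(x+b)=\mu(b)\in\mathfrak l$. Hence $s^{-1}(0)$ contains $(\mathfrak g_x)_{\bar1}$, and so equals it.

All orbits in $X$ are cones by Lemma 1(3). Their intersections with $x+\sigma$ are therefore stable under the contraction to $x$. By transversality $x$ is isolated in $Gx\cap(x+\sigma)$, and (3) follows. ∎

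Put $Z=Q(x+(\mathfrak g_x)_{\bar1})\cong Y\times(\mathfrak g_x)_{\bar1}$. We regard $s$ as a $Q$-invariant map on $\Omega$. Its components $s_1,\dots,s_r$ in a $\tau$-eigenbasis $n_1,\dots,n_r$ of $\mathfrak n$ are homogeneous and generate the ideal $I$ of $Z$. Thus $X\cap\Omega\subset Z$. The formula $t\cdot q(x+b)=q\tau(t)(x+tb)$ shows that the decomposition of $Z$ respects gradings.

For $b\in\mathfrak g$ define $\hat b:\Omega\to\mathfrak g$ by $\hat b(q(x+c))=\operatorname{Ad}_qb$. For a complex $M$ of $\mathfrak g$-modules set
$$\Phi(M)=(\mathbb C[Y]\otimes M,\ d_M+\hat x).$$
Let $\mathfrak q_x$ act diagonally. Since $Y\cong Q$, this gives an action of $\mathcal D(Y)=\mathbb C[Y]\rtimes U(\mathfrak q_x)$. Let $b\in\mathfrak g_x$ act by $\hat b$.

The sections $\hat b$ and $\hat x$ are $Q$-invariant. Hence $\Phi(M)$ is a dg module over $\mathcal D(Y)\otimes U(\mathfrak g_x)$, where $\mathcal D(Y)$ is graded by homogeneity on the cone $Y$. Its fiber at $y\in Y$ computes $DS_yM$.

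### 3.3. Koszul duality and local cohomology

For later inductions we allow coefficients $R=\mathcal D(S)$. Here $S$ is a smooth affine variety, and $R$ is graded by a possibly trivial $\mathbb C^*$-action on $S$.

Let $\mathcal A(\mathfrak g)=\mathbb C[\mathfrak g_{\bar1}]\rtimes U(\mathfrak g_{\bar0})$. Write $\mu=\sum\mu^ae_a$ in a basis $e_a$ of $\mathfrak g_{\bar0}$, and regard this sum as an element $W\in\mathcal A(\mathfrak g)$. It is $G$-invariant, and it commutes with functions because $[\mu(y),y]=0$. So it is central.

For a dg module $M$ over $R\otimes U(\mathfrak g)$ put
$$\kappa(M)=(\mathbb C[\mathfrak g_{\bar1}]\otimes M,\ d_M+y),$$
where $y$ is the tautological section and $\mathfrak g_{\bar0}$ acts diagonally. The square of the differential is $W$.

**Proposition 3.** *The functor $\kappa:\mathbf D(R\otimes U(\mathfrak g))\to\mathbf D(R\otimes\mathcal A(\mathfrak g),W)$ is an equivalence.*

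The proof is given in the Appendix.

Homogeneous functions $h$ can be inverted in curved modules. For a closed cone $F=\{h_1=\dots=h_k=0\}$, let $\Gamma_FC$ be the totalization of the Čech complex
$$C\to\bigoplus_i C[h_i^{-1}]\to\dots\to C[(h_1\cdots h_k)^{-1}].$$
Up to isomorphism it depends only on $F$, and there are triangles
$$\Gamma_{F\cap\{h=0\}}C\to\Gamma_FC\to(\Gamma_FC)[h^{-1}].\tag{3.1}$$
We write $\Gamma_0$ also for the endofunctor $\kappa^{-1}\Gamma_{\{0\}}\kappa$ of $\mathbf D(R\otimes U(\mathfrak g))$.

**Lemma 4.** *Let $A=R\otimes U(\mathfrak g)$. For a dg module $C$, the object $\Gamma_0C$ is isomorphic to a semifree resolution $pC$ of $C$. For compact $P$,*
$$\operatorname{Hom}^\bullet(P,\Gamma_0C)\cong H(P^\vee\otimes_A^LC).$$
*Here $\otimes^L$ is the ordinary derived tensor product, and $P^\vee$ is a right dg module admitting a finite spectral sequence $\operatorname{Ext}_A(H(P),A)\Rightarrow H(P^\vee)$.*

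*Proof.* Let $\xi$ be a nonzero linear function on $\mathfrak g_{\bar1}$. Filter $\kappa(A)[\xi^{-1}]$ by PBW degree in $\mathfrak g_{\bar1}$. The associated graded complex is given by exterior multiplication by $y$ and is exact. By Lemma 17, $\kappa(A)[\xi^{-1}]=0$. Thus $\Gamma_0$ is the identity on the localizing subcategory generated by $A$, which contains $pC$.

Suppose that $C$ is acyclic. Up to shift, $\Gamma_{\{0\}}\kappa C$ is $E\otimes C$, where $E$ is the top local cohomology of $\mathbb C[\mathfrak g_{\bar1}]$ at $0$. The socle filtration of $E$ gives subquotients on which linear functions act by zero, and which are acyclic dg modules over $R\otimes U(\mathfrak g_{\bar0})$. This ring has finite global dimension. A projective model of an acyclic dg module over it therefore has projective cycles and is contractible. Hence $\Gamma_0C=0$. For arbitrary $C$ we conclude that $\Gamma_0C\cong\Gamma_0pC\cong pC$.

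The ring $A$ has finite injective dimension, since its associated graded ring does. Choose a finite resolution $J$ of $A$ by graded bimodules which are injective on the left, and put $P^\vee=\operatorname{Hom}_A(P,J)$. Then $\operatorname{Hom}_A(P,J\otimes_ApC)$ computes $\operatorname{Hom}^\bullet(P,pC)$. By compactness it is quasi-isomorphic to $P^\vee\otimes_ApC$. Filtering $J$ by its terms gives the spectral sequence. ∎

For a principal open cone $\Theta\subset\mathfrak g_{\bar1}$, put $A_\Theta=R\otimes(\mathbb C[\Theta]\rtimes U(\mathfrak g_{\bar0}))$. Filter this ring by placing functions in filtration degree $0$, and $\mathfrak g_{\bar0}$ and vector fields on $S$ in filtration degree $2$. The associated graded ring is commutative and regular. So $A_\Theta$ and its Rees algebra are noetherian of finite global dimension.

Every finitely generated curved module has a good filtration which $d$ raises by at most one: place a set of generators $m_i$ in degree $0$ and the $dm_i$ in degree $1$. The module thus lifts to the Rees algebra, where it has a finite resolution by matrix factorizations.

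Let $\hbar$ be the Rees parameter. The resulting Hom complexes are $\hbar$-torsion-free and bounded below in filtration degree. By the graded Nakayama lemma we have the following principle.

> (N) A homogeneous map of such complexes which is a quasi-isomorphism modulo $\hbar$ is a quasi-isomorphism at $\hbar=1$.

**Lemma 5.**

1. *We have $\Gamma_XC\cong C$ for every left or right curved $A_\Theta$-module $C$.*
2. *The coderived category of right curved $A_\Theta$-modules is generated by the modules $F\otimes_{R\otimes\mathbb C[\Theta]}A_\Theta$ with zero differential, where $F$ is a graded right $R\otimes\mathbb C[X\cap\Theta]$-module.*

*Proof.* (1) It suffices to show that the coderived category vanishes when some $\mu^a$ is invertible on $\Theta$. Take a matrix factorization over the Rees algebra and reduce it modulo $\hbar$. Over the resulting commutative ring, $\partial W/\partial e_a=\mu^a$. If $\nabla$ is a homogeneous connection along $\partial/\partial e_a$, then $\pm(\mu^a)^{-1}[\nabla,d]$ is a contracting homotopy. By (N), the endomorphism complex at $\hbar=1$ is acyclic. So all compact objects vanish.

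(2) Let $I_X$ be the ideal of $X$. By (1), the category is generated by $I_X$-power torsion modules, namely the cohomology modules of the Čech complexes. Since $I_X$ is $\mathfrak g_{\bar0}$-stable, the annihilators of its powers are curved submodules. So modules killed by $I_X$ generate.

On such a module $W=0$, and the module is an extension of $\operatorname{im}d$ by $\ker d$. It remains to treat a module $N$ killed by $I_X$ and with zero differential. The Chevalley–Eilenberg resolution $N\otimes\Lambda^j\mathfrak g_{\bar0}\otimes U(\mathfrak g_{\bar0})$ is finite. It is $A_\Theta$-linear when its terms are regarded as induced from $N\otimes\Lambda^j\mathfrak g_{\bar0}$, as for the Spencer resolution of a $\mathcal D$-module. These terms have the required form. ∎

**Lemma 6.** *Let $R=\mathbb C$, let $h$ be homogeneous of positive degree, and let $M\in D^b(\mathfrak g)$. Then $\kappa(M)[h^{-1}]=0$ if and only if $DS_yM=0$ for all $y\in X$ with $h(y)\ne0$.*

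*Proof.* Put $\Theta=\{h\neq0\}$. An object vanishes if and only if its derived tensor products with all right curved modules are acyclic. The module $\kappa(M)[h^{-1}]$ is flat over $\mathbb C[\Theta]$. By Lemma 5(2), it vanishes if and only if $(F\otimes M,d_M+y)$ is acyclic for every graded $\mathbb C[X\cap\Theta]$-module $F$. Taking for $F$ the coordinate ring of $\mathbb C^*y$ proves one direction.

Conversely, suppose that some $F\otimes M$ is not acyclic. By direct limits and prime filtrations, we may take $F=\mathbb C[X\cap\Theta]/\mathfrak p$, with $\mathfrak p$ maximal among homogeneous primes having this property. By maximality, every nonzero homogeneous element of $F$ acts bijectively on $H(F\otimes M)$. Hence $H(\operatorname{Frac}F\otimes M)\neq0$.

The data $\mathfrak g$, $M$, $h$ and $\mathfrak p$ are defined over a countable subfield $k\subset\mathbb C$. The function field of $\mathfrak p$ over $k$ embeds in $\mathbb C$ over $k$. This embedding is a point $y\in X\cap\Theta$. Since cohomology commutes with field extensions, $DS_yM\ne0$. ∎

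### 3.4. Reduction to the slice

Return to the chart $\Omega$. Put
$$B=R\otimes\mathcal D(Y)\otimes\mathcal A(\mathfrak g_x),\qquad T=A_\Omega/IA_\Omega.$$
Let $W_x\in B$ be the curvature element of $\mathfrak g_x$. The algebra $B$ is generated by $R$, $\mathbb C[Z]$, $\mathfrak q_x$ and $\mathfrak l$.

The elements of $\mathfrak q_x$, and the elements $\hat b\in\mathbb C[\Omega]\otimes\mathfrak g_{\bar0}$ for $b\in\mathfrak l$, induce vector fields tangent to $Z$. They therefore act on $T$ by left multiplication. The $\hat b$ commute with $\mathfrak q_x$. They act on $Z=Y\times(\mathfrak g_x)_{\bar1}$ through the second factor, while their coefficients depend only on the first. So they satisfy the relations of $\mathfrak l$ on $T$.

Thus $T$ is a $(B,A_\Omega)$-bimodule, free over $B$ by the PBW theorem. Since $\mu(q(x+b))=\operatorname{Ad}_q\mu(b)$, the actions of $W_x$ and $W$ on $T$ coincide.

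**Proposition 7.** *The functor $T\otimes^L_{A_\Omega}-:\mathbf D(A_\Omega,W)\to\mathbf D(B,W_x)$ is an equivalence. It sends a curved module $C$ which is flat over $\mathbb C[\Omega]$ to $C/IC$.*

*Proof.* The second assertion holds because $T=\mathbb C[Z]\otimes_{\mathbb C[\Omega]}A_\Omega$. For the first, we begin with the functor $\Psi=-\otimes_BT$ on right modules. It is exact and preserves direct sums and finite generation.

*Full faithfulness.* Filter $B$ in the same way as $A_\Omega$. Let $N,N'$ be matrix factorizations over the Rees algebra of $B$, and let $P$ be the totalization of a finite resolution of $\Psi N$ by matrix factorizations. We must show that
$$\operatorname{Hom}(N,N')\to\operatorname{Hom}(P,\Psi N')\tag{3.2}$$
is a quasi-isomorphism at $\hbar=1$. By (N), we may work modulo $\hbar$, which we indicate by a bar.

Lemma 2 and the decomposition $\mathfrak g_{\bar0}=\mathfrak q_x\oplus\mathfrak l\oplus\mathfrak n$ give
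$$\bar A_\Omega=\bar B[s_1,\dots,s_r,\hat n_1,\dots,\hat n_r],\qquad\bar T=\bar A_\Omega/(s_1,\dots,s_r).$$
The $\mathfrak n$-component of $\bar W$ is $\sum s_i\hat n_i$. Its remaining component is congruent to $\bar W_x$ modulo the $s_i$. Hence
$$\bar W=\bar W_x+\sum s_i\nu_i,\qquad\nu_i=\hat n_i+g_i,$$
with homogeneous $g_i\in\bar B[s_1,\dots,s_r]$. In particular $\bar A_\Omega=\bar B[s,\nu]$ and $\bar T=\bar B[\nu]$.

Let $\mathcal E=\bar A_\Omega\otimes\Lambda(\theta_1,\dots,\theta_r)$, with differential $\sum(s_i\,\partial/\partial\theta_i-\nu_i\theta_i)$. Filter by the number of $\theta_i$. Lemma 17 then shows that the kernel of $\bar N\otimes_{\bar B}\mathcal E\to\bar N\otimes_{\bar B}\bar T$ is zero in the coderived category. So we may replace $\bar P$ by $\bar N\otimes_{\bar B}\mathcal E$.

The target of (3.2) becomes the tensor product of $\operatorname{Hom}_{\bar B}(\bar N,\bar N')$ with the Koszul complex of $\nu_1,\dots,\nu_r$ over $\mathbb C[\nu]$. This Koszul complex has one-dimensional cohomology, and (3.2) is the inclusion of that class. Thus $\Psi$ is fully faithful on compact objects, hence on all objects.

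*Generation.* We have $X\cap\Omega\subset Z$. So a module $F$ as in Lemma 5(2) is a module over $R\otimes\mathbb C[Z]$. The element $W_x$ kills $F\otimes_{R\otimes\mathbb C[Z]}B$, and
$$\Psi(F\otimes_{R\otimes\mathbb C[Z]}B)=F\otimes_{R\otimes\mathbb C[\Omega]}A_\Omega.$$
These objects generate, so $\Psi$ is an equivalence.

*Transposition.* The functor $N\mapsto\Psi(N^\vee)^\vee$, with derived duals, is an equivalence between the categories of compact left modules. For compact $N$ and arbitrary $C$,
$$\operatorname{Hom}^\bullet(\Psi(N^\vee)^\vee,C)=H(N^\vee\otimes_B^LT\otimes^L_{A_\Omega}C)=\operatorname{Hom}^\bullet(N,T\otimes^L_{A_\Omega}C).$$
Hence $T\otimes^L-$ restricts to the inverse equivalence on compact objects. It preserves direct sums, so it is an equivalence. ∎

### 3.5. The localization theorem

Let $\kappa_x$ denote the equivalence of Proposition 3 for $\mathfrak g_x$, with coefficients $R\otimes\mathcal D(Y)$.

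**Theorem 8.** *Let $0\neq x\in X$.*

1. *There is a natural isomorphism $\kappa_x\Phi(M)\cong T\otimes^L_{A_\Omega}\kappa(M)[f^{-1}]$. Consequently*
$$\Phi:\mathbf D(R\otimes U(\mathfrak g))\to\mathbf D(R\otimes\mathcal D(Y)\otimes U(\mathfrak g_x))$$
*preserves compact objects and has a fully faithful right adjoint.*
2. *Let $\mathcal K\subset D^b(\mathfrak g)$ consist of the complexes $M$ such that $DS_yM=0$ for all $y\in X\cap\Omega$. Then $\Phi$ induces a fully faithful functor*
$$D^b(\mathfrak g)/\mathcal K\to\mathbf D^c(\mathcal D(Y)\otimes U(\mathfrak g_x)),$$
*and every object of the target is a direct summand of an object of the image.*

*Proof.* By Proposition 7, the right side of the formula in (1) is $\mathbb C[Z]\otimes M$, with differential $d_M+y|_Z$. At the point $q(x+b)$, the tautological section equals $\hat x+\hat b$. This identifies the module with $\kappa_x\Phi(M)$.

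Inverting $f$ preserves finite generation. Its right adjoint is restriction of scalars, which is fully faithful. Now (1) follows from Propositions 3 and 7.

The kernel of inverting $f$ is generated by the objects $\Gamma_{\{f=0\}}P$ with $P$ finitely generated. Each of them is built from the kernel and cokernel of $P\to P[f^{-1}]$. These are countable unions of finitely generated $f$-power torsion curved modules. So the kernel is generated by compact objects.

We now use Neeman's theorem [Ne, Theorem 2.1]. It says that if a localizing subcategory $\mathcal S$ of a compactly generated category $\mathcal T$ is generated by objects of $\mathcal T^c$, then $\mathcal T^c/(\mathcal S\cap\mathcal T^c)\to(\mathcal T/\mathcal S)^c$ is fully faithful, and essentially surjective up to summands. In our case $\mathcal S\cap\mathcal T^c=\mathcal K$ by Lemma 6. ∎

**Corollary 9.** *A complex $M\in D^b(\mathfrak g)$ satisfies $X_M\cap\Omega\subset Y$ if and only if $\Phi(M)$ is a perfect dg module. Up to direct summands, the category of such complexes modulo $\mathcal K$ is the perfect derived category of $\mathcal D(Y)\otimes U(\mathfrak g_x)$.*

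*Proof.* By Lemma 6, the condition means that $\kappa(M)[f^{-1}]$ vanishes after inverting any homogeneous function which is zero on $Y$. By Theorem 8(1), this means that $\Gamma_0\Phi(M)\cong\Phi(M)$. By Lemma 4, a compact object has this property exactly when it is perfect.

For the last assertion, let $C$ be perfect. It is a summand of an object of the image, so $C\oplus C[1]$ lies in the image, as the cone of an idempotent. ∎

For $\mathfrak{gl}(m|n)$, let $x$ have rank $k$. By Lemma 2(3), the condition of Corollary 9 holds whenever $X_M$ consists of elements of rank at most $k$. Moreover, $M\in\mathcal K$ if these ranks are less than $k$. Thus the corollary describes locally the $k$-th layer of the filtration of [HPS], extended from category $\mathcal O$ to all finitely generated modules.

**Example 10.** Let $\mathfrak g=\mathfrak{gl}(n|n)$, and let $x$ be an invertible matrix in the upper right block. Then $\mathfrak g_x=0$ and $X\cap\Omega=Y=GL(n)$. Up to summands, the quotient of $D^b(\mathfrak g)$ by the complexes killed by all $DS_y$, $y\in GL(n)$, is the perfect derived category of the graded ring $\mathcal D(GL(n))$.

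## 4. Holonomic modules

### 4.1. Preliminaries

Let $\mathrm{Fl}$ be the flag variety of $G$, and let $\mathcal N\subset\mathfrak g_{\bar0}^*$ be the nilpotent cone. In this section the ring $R=\mathcal D(S)$ has the trivial grading.

We use the following results of [BB, Mi]. For a dominant twist $\chi$, the global sections functor on $\mathcal D_S\boxtimes\mathcal D_\chi$-modules is exact and sends simple modules to simple modules or zero. Every module with the corresponding central character is the module of global sections of its localization. We use the standard properties of holonomic $\mathcal D$-modules [HTT] without comment.

**Definition 11.** A module over $R\otimes U(\mathfrak g_{\bar0})$ is *holonomic* if it has finite length and each simple subquotient is $\Gamma(S\times\mathrm{Fl},\mathcal F)$, for a holonomic $\mathcal D_S\boxtimes\mathcal D_\chi$-module $\mathcal F$ with $\chi$ dominant. A module over $R\otimes U(\mathfrak g)$ is holonomic if its restriction to $R\otimes U(\mathfrak g_{\bar0})$ is. Right modules are treated by the usual change of sides.

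Consider a finitely generated module, locally finite over the center of $U(\mathfrak g_{\bar0})$, and equivariant for a subgroup with finitely many orbits on $\mathrm{Fl}$. Such a module is holonomic. This covers category $\mathcal O$ and Harish-Chandra modules.

We denote by $\operatorname{Ch}V\subset T^*S\times\mathfrak g_{\bar0}^*$ the characteristic variety of a finitely generated module $V$. Preimages below are taken under moment maps. The next lemma collects facts which are essentially known, compare [Lo, AGM, Li].

**Lemma 12.** *The following hold for modules over $R\otimes U(\mathfrak g_{\bar0})$.*

1. *Holonomic modules form a Serre subcategory. Holonomicity is preserved by inverting a function on $S$, and by $\operatorname{Tor}_j^{\mathbb C[S]}(\mathbb C[S'],-)$ for a morphism $S'\to S$ of smooth affine varieties.*
2. *Let $V$ be holonomic, and let $H\subset G$ have finitely many orbits on $\mathrm{Fl}$. Then $\operatorname{Ch}V\subset T^*S\times\mathcal N$, and its preimage in $T^*S\times T^*(G/H)$ is isotropic.*
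3. *Let $V$ be finitely generated with $\operatorname{Ch}V\subset T^*S\times\mathcal N$. If the preimage of $\operatorname{Ch}V$ in $T^*S\times T^*\mathrm{Fl}$ has dimension at most $\dim S+\dim\mathrm{Fl}$, then $V$ is holonomic.*
4. *The total Ext between two holonomic modules is finite dimensional.*

*Proof.* Statement (1) follows from exactness of global sections and the corresponding facts for $\mathcal D$-modules.

For (2), the variety $\operatorname{Ch}\Gamma(\mathcal F)$ lies in the image of the Lagrangian variety $\operatorname{Ch}\mathcal F$, since the Springer map is proper. Up to a sign, the fiber product $T^*\mathrm{Fl}\times_{\mathfrak g_{\bar0}^*}T^*(G/H)$ is the union of the conormal bundles to the finitely many $G$-orbits in $\mathrm{Fl}\times G/H$. The image of an isotropic variety under an isotropic correspondence is isotropic [CG, §2.7]. This proves (2).

Let $V$ be as in (3), and let $N^+\subset G$ be a maximal unipotent subgroup. Put
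$$\mathcal LV=\mathcal D_{S\times G/N^+}\otimes^L_{R\otimes U(\mathfrak g_{\bar0})}V.$$
This is a bounded complex with coherent cohomology. Its characteristic variety lies in the preimage of $\operatorname{Ch}V$. That preimage is a bundle over the preimage in $T^*S\times T^*\mathrm{Fl}$, with fiber the Cartan torus. So $\mathcal LV$ is holonomic.

The torus-invariant part of $R\Gamma(G/N^+,\mathcal D)$ is $U(\mathfrak g_{\bar0})\otimes_{Z(\mathfrak g_{\bar0})}S(\mathfrak t)$, where $\mathfrak t$ is the Cartan subalgebra [Mi]. It contains $U(\mathfrak g_{\bar0})$ as a bimodule summand. Hence $V$ is functorially a summand of $R\Gamma(\mathcal LV)$. For two such modules, $\operatorname{Ext}^\bullet(V,V')$ therefore embeds in $\operatorname{Hom}^\bullet(\mathcal LV,\mathcal LV')$, which is finite dimensional. In view of (2), this proves (4).

It also shows that $Z(\mathfrak g_{\bar0})$ acts on $V$ through a finite-dimensional quotient. So $V$ has a finite filtration whose subquotients have central characters. Their localizations are holonomic by the dimension bound, and (3) follows. ∎

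By (2) and (3), a finitely generated module whose characteristic variety lies in that of a holonomic module is holonomic. In particular, tensoring with a finite-dimensional module preserves holonomicity.

### 4.2. The Duflo–Serganova functor on holonomic modules

**Theorem 13.** *Let $M$ be a holonomic $R\otimes U(\mathfrak g)$-module, and let $0\ne x\in X$.*

1. *The cohomology of $\Phi(M)$ is holonomic over $\mathcal D(S\times Y)\otimes U(\mathfrak g_x)$.*
2. *If $R=\mathbb C$, then $DS_xM$ is a holonomic $\mathfrak g_x$-module, so it has finite length. Moreover, $X_M$ is constructible.*

*Proof.* (1) Place $\mathfrak g_{\bar1}$ in filtration degree $1$, and $\mathfrak g_{\bar0}$ and vector fields in filtration degree $2$. Choose a good filtration of $M$. Then $\operatorname{gr}M$ is finitely generated over the central subalgebra $\mathbb C[T^*S]\otimes S(\mathfrak g_{\bar0})$, with support $\operatorname{Ch}M$.

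The differential of $\Phi(M)$ raises the induced filtration by one. The associated graded complex is $(\mathbb C[Y]\otimes\operatorname{gr}M,\hat x)$. For $c\in\mathfrak g_{\bar1}$, the operator $\widehat{[x,c]}=[\hat x,\hat c]$ is null-homotopic on this complex. So its cohomology is killed by $\hat{\mathfrak n}$, and is finitely generated over
$$\mathbb C[T^*S\times Y]\otimes S(\hat{\mathfrak g}_{\bar0}/\hat{\mathfrak n})=\operatorname{gr}\big(\mathcal D(S\times Y)\otimes U(\mathfrak l)\big).$$
The module $\operatorname{gr}H(\Phi M)$ is a subquotient of this cohomology. Hence $H(\Phi M)$ is finitely generated. Its characteristic variety lies in
$$\Lambda=\{(p,q,\eta)\in T^*S\times Q\times\mathfrak n^\perp\mid(p,\operatorname{Ad}^*_q\eta)\in\operatorname{Ch}M\},$$
where we identify $Q\times\mathfrak n^\perp$ with $T^*Y\times\mathfrak l^*$.

Such an $\eta$ is nilpotent and vanishes on $\mathfrak u$. Therefore its restriction to $\mathfrak m$ is nilpotent, and so is its restriction to the ideal $\mathfrak l$.

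Let $\mathrm{Fl}_x$ be the flag variety of $\mathfrak l$, and let $H$ be as in Lemma 1(4). Multiplication defines a map $Q\times\mathrm{Fl}_x\to G/H$. It is étale because $\mathfrak g_{\bar0}=\mathfrak q_x\oplus\mathfrak l\oplus\mathfrak n$. The preimage of $\Lambda$ in $T^*S\times T^*Y\times T^*\mathrm{Fl}_x$ is the pullback, along this map, of the preimage of $\operatorname{Ch}M$ in $T^*S\times T^*(G/H)$. It is isotropic by Lemma 12(2). Lemma 12(3), applied to $\mathfrak l$, now gives (1).

(2) Let $Y'\subset Y$ be smooth, affine and locally closed. The complex $\Phi(M)$ is free over $\mathbb C[Y]$, so there is a finite spectral sequence
$$\operatorname{Tor}^{\mathbb C[Y]}(\mathbb C[Y'],H(\Phi M))\Rightarrow H(\mathbb C[Y']\otimes M,y).$$
By (1) and Lemma 12(1), its abutment is holonomic. The case $Y'=\{x\}$ proves the first assertion.

Now let $Y'$ be irreducible. By generic freeness, the abutment becomes free over $\mathbb C[Y']$ after shrinking $Y'$. Its fibers are then the spaces $DS_yM$. So $Y'$ either lies in $X_M$ or is disjoint from it. By noetherian induction, $X_M\cap Y$ is constructible. Finitely many sets of the form $Y$ cover $X\setminus0$. ∎

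**Remark 14.** Let $\mathfrak g=\mathfrak{gl}(m|n)$. The reduced Grothendieck group of holonomic modules contains the group $K_{m|n}$ of [HPS]. The functor $DS_x$ is middle exact and commutes with translation functors, by the arguments given there. By Theorem 13, the homomorphism $ds_x$ of [HPS] therefore extends to this larger group, where it still commutes with the operators $e_i$ and $f_i$.

### 4.3. Finiteness of extensions

**Theorem 15.** *Let $A=\mathcal D(S)\otimes U(\mathfrak g)$. Let $M,N$ be holonomic left $A$-modules, and let $M'$ be a holonomic right $A$-module. Then*
$$\dim\bigoplus_i\operatorname{Ext}^i_A(M,N)<\infty,\qquad\dim\bigoplus_i\operatorname{Tor}_i^A(M',N)<\infty.$$

*Proof.* We use induction on $\dim\mathfrak g$, for all $S$ simultaneously. We start with two observations.

First, each $\operatorname{Ext}^i_A(M,N)$ is finite dimensional. Indeed, the resolution (5.1) below gives a first quadrant spectral sequence converging to it, with terms
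$$\operatorname{Ext}^q_{R\otimes U(\mathfrak g_{\bar0})}(M,S^p(\mathfrak g_{\bar1}^*)\otimes N).$$
These are finite dimensional by Lemma 12(4).

Second, the right modules $\operatorname{Ext}^j_A(M,A)$ are holonomic. They are finitely generated, and passing to associated graded modules shows that their characteristic varieties lie in $\operatorname{Ch}M$. The same applies to every algebra of the same form as $A$.

Let $N^\circ$ be the cone of $\Gamma_0N\to N$. We claim that $\operatorname{Hom}^\bullet(M,N^\circ)$ is finite dimensional.

Put $F_0=X$. If $F_{i-1}\ne\{0\}$, choose a point $x_i\in F_{i-1}$ whose $G$-orbit has the largest possible dimension. Let $f_i,\Omega_i,Y_i$ be its chart, and put $F_i=F_{i-1}\cap\{f_i=0\}$. The process ends at $\{0\}$. By Lemma 2(3), we have $F_{i-1}\cap\Omega_i\subset Y_i$.

By Lemma 5(1) and (3.1), the object $\kappa N^\circ$ is a finite extension of the objects $(\Gamma_{F_{i-1}}\kappa N)[f_i^{-1}]$. Fix one of them and drop the indices. All terms of its Čech complex are flat over $\mathbb C[\Omega]$, and
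$$F\cap Z=(F\cap Y)\times\{0\}.$$
Hence Proposition 7 and Theorem 8 give
$$\operatorname{Hom}^\bullet\big(\kappa M,(\Gamma_F\kappa N)[f^{-1}]\big)\cong\operatorname{Hom}^\bullet(\Phi M,\Gamma_0C),$$
where $C$ is the Čech complex of $\Phi N$ for the closed cone $F\cap Y\subset Y$.

Put $A'=\mathcal D(S\times Y)\otimes U(\mathfrak g_x)$. The object $\Phi M$ is compact. By Lemma 4, the last space is
$$H\big((\Phi M)^\vee\otimes^L_{A'}C\big).$$
The cohomology of $C$ is holonomic by Theorem 13 and Lemma 12(1). The cohomology of $(\Phi M)^\vee$ is holonomic by Theorem 13, Lemma 4 and our second observation. The Eilenberg–Moore spectral sequence converges to the displayed space from
$$\operatorname{Tor}^{A'}\big(H((\Phi M)^\vee),H(C)\big).$$
These Tor groups do not depend on the grading of $A'$. Since $\dim\mathfrak g_x<\dim\mathfrak g$, their total dimension is finite by induction. This proves the claim. If $X=\{0\}$, then $N^\circ=0$ and no induction hypothesis is needed.

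The ring $A$ lies in degree $0$, and $M^\vee=R\operatorname{Hom}_A(M,A)$ is bounded. By Lemma 4,
$$\operatorname{Hom}^i(M,\Gamma_0N)=H^i(M^\vee\otimes_A^LN)=0\qquad\text{for }i\gg0.$$
Therefore $\operatorname{Ext}^i_A(M,N)\cong\operatorname{Hom}^i(M,N^\circ)$ for $i\gg0$. Together with the claim and the first observation, this proves the assertion about Ext.

The triangle $\Gamma_0N\to N\to N^\circ$ now shows that $H(M^\vee\otimes^L_AN)$ is finite dimensional. This remains true when $M$ is a bounded complex with holonomic cohomology. Since $A$ has finite injective dimension on both sides, $M'$ is the dual of such a complex, namely $R\operatorname{Hom}_A(M',A)$. This proves the assertion about Tor. ∎

**Example 16.** The degree beyond which Ext vanishes cannot be bounded uniformly. For $\mathfrak{gl}(1|1)$, let $\xi$ be the coordinate of an odd root space. The cochain $\xi^i$ defines a nonzero class in $\operatorname{Ext}^i_{\mathfrak g}(\mathbb C,L_i)$, where $L_i$ is the one-dimensional module whose weight is opposite to that of $\xi^i$.

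## 5. Appendix

Here we prove the filtration lemma used in Section 3, and then Proposition 3.

**Lemma 17.** *Let $C$ be a curved module with a finite increasing filtration by graded submodules $C_j$ such that $dC_j\subset C_{j+1}$. If the induced complex with terms $C_j/C_{j-1}$ is exact, then $C$ is zero in the coderived category.*

*Proof.* The sums $C'_j=C_j+dC_j$ are curved submodules. Put $E=C_j/C'_{j-1}$, a graded submodule of $C'_j/C'_{j-1}$. By exactness, $d$ induces an isomorphism $E\to C_j'/C_j$. Hence $C'_j/C'_{j-1}=E\oplus dE$. The map which is zero on $E$ and inverse to $d$ on $dE$ is a contracting homotopy. ∎

*Proof of Proposition 3.* The curved bimodule
$$\kappa(U(\mathfrak g))\cong\mathcal A(\mathfrak g)\otimes_{U(\mathfrak g_{\bar0})}U(\mathfrak g)$$
is free of finite rank over $\mathcal A(\mathfrak g)$ and free over $U(\mathfrak g)$. Thus $\kappa$ has the right adjoint
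$$\kappa'(C)=\operatorname{Hom}_{U(\mathfrak g_{\bar0})}(U(\mathfrak g),C),$$
equipped with the Hom differential. Both functors are exact and preserve direct sums. They therefore descend to adjoint functors on the coderived categories.

The cone of the unit $M\to\kappa'\kappa M$ is the totalization of
$$0\to M\to\operatorname{Hom}_{U(\mathfrak g_{\bar0})}(U(\mathfrak g),M)\to\operatorname{Hom}_{U(\mathfrak g_{\bar0})}(U(\mathfrak g),\mathfrak g_{\bar1}^*\otimes M)\to\cdots,\tag{5.1}$$
whose $p$-th term involves $S^p(\mathfrak g_{\bar1}^*)$. For the PBW filtration, the associated graded complex is the augmented Koszul complex $\Lambda(\mathfrak g_{\bar1}^*)\otimes S(\mathfrak g_{\bar1}^*)$ tensored with $M$. So (5.1) is exact. It is bounded below, hence the unit is an isomorphism.

The counit is the surjection
$$\mathbb C[\mathfrak g_{\bar1}]\otimes\operatorname{Hom}_{U(\mathfrak g_{\bar0})}(U(\mathfrak g),C)\to C,\qquad h\otimes\varphi\mapsto h\varphi(1).$$
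Let the $(-j)$-th term of a filtration on the source be given by those $\varphi$ which vanish in PBW degrees less than $j$ with respect to $\mathfrak g_{\bar1}$. These terms are graded submodules, and the differential raises the filtration by one.

The associated graded complex is $\mathbb C[\mathfrak g_{\bar1}]\otimes\Lambda(\mathfrak g_{\bar1}^*)\otimes C$. Its differential is the Koszul differential of the elements $\xi^i\otimes1-1\otimes\xi^i$, where the $\xi^i$ are linear coordinates on $\mathfrak g_{\bar1}$. This complex is a resolution of $C$. Lemma 17 therefore applies to the kernel of the counit, and the counit is an isomorphism. ∎
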